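# Generalized Serre–Tate Theory from a Lattice Inequality and a Period Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Vasiu's extension of Serre–Tate theory to $F$-crystals with a reductive group, over any perfect field and for any prime. The characterizations of ordinary objects, their uniqueness, and their canonical lifts follow from the equality case of one inequality between lengths. The structure of the deformation space is read off from an infinite product. We deduce integral canonical models in type $D_l^{\bf H}$ at odd primes from Kisin's models of abelian type.

**Key words**: $F$-crystals, Newton polygons, canonical lifts, formal Lie groups, and Shimura varieties.

**MSC 2000**: 11G18, 14F30, 14G35, and 14L05.

## §1. Introduction

Let $k$ be a perfect field of characteristic $p\ge2$. Let $W=W(k)$ and $B=W[1/p]$, with Frobenius automorphism $\sigma$. An ordinary $p$-divisible group over $k$ has a canonical lift, and its deformation space is a formal torus. Vasiu [Va1], [Va2] extended this theory to $p$-divisible groups carrying crystalline Hodge cycles. We prove the extension using only linear algebra and the basic structure of reductive groups.

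**1.1. Shimura $F$-crystals.** Let $M$ be a free $W$-module of finite rank and $\varphi$ a $\sigma$-linear automorphism of $M[1/p]$. Let $G\subset GL_M$ be a reductive closed subgroup scheme with Lie algebra $\mathfrak g$. We assume that conjugation by $\varphi$ preserves $\mathfrak g[1/p]$, and hence $G_B$. A *Hodge cocharacter* is a cocharacter $\mu$ of $G$ such that
$$\sigma_\mu:=\varphi\,\mu(p)^{-1}$$
maps $M$ onto $M$. We assume that one exists. If its weights on $M$ lie in $\{0,1\}$, then $(M,\varphi,G)$ is a *Shimura $F$-crystal*. Theorem 1.2 allows arbitrary weights.

A *lift* is the decreasing filtration $F_\mu$ of $M$ defined by the weights of a Hodge cocharacter $\mu$. Let $P_\mu\subset G$ be its stabilizer, and let $U_\mu$ be the unipotent subgroup given by the negative weights of $\mu$. Let $\mathfrak q$ and $\mathfrak n$ be the intersections of $\mathfrak g$ with the parts of $\mathfrak g[1/p]$ of slopes $\ge0$ and $<0$, respectively.

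Let $c$ be the sum of the positive weights of $\mu$ on $\mathfrak g$. Weights and slopes are always counted with multiplicity. The negative weights add up to $-c$, so
$$c=\operatorname{length}\big((\mathfrak g+\varphi\mathfrak g)/\mathfrak g\big).\tag{1}$$
Thus $c$ is independent of $\mu$, and it is the same for all $g\varphi$ with $g\in G(W)$. The operator $p^c\bigwedge\varphi$ preserves the exterior algebra $\bigwedge\mathfrak g$. We call its reduction mod $p$ the *Hasse–Witt map*.

The main theorem has two parts.

**1.2. Theorem (ordinariness and canonical lifts).** **(a)** *The following conditions are equivalent. When they hold, $\varphi$ is called ordinary.*

- (i) *The Newton polygon of $(M,\varphi)$ lies on or below that of $(M,g\varphi)$ for all $g\in G(W)$.*
- (ii) *The same holds with $\mathfrak g$ in place of $M$.*
- (iii) *Some lift is stable under $\mathfrak q$.*
- (iv) *The negative slopes of $(\mathfrak g,\varphi)$ add up to $-c$.*
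- (v) *The Hasse–Witt map is not nilpotent.*
- (vi) *Over $W(\bar k)$ there are a maximal torus $T$, a Borel subgroup $Q_0\supset T$, and a dominant Hodge cocharacter $\mu$ of $T$, such that $\sigma_\mu$ normalizes $T$ and $Q_0$.*

**(b)** *If $\varphi$ is ordinary, the lift in* (iii) *is unique. This canonical lift is defined by the unique Hodge cocharacter that preserves the slope decomposition of $M[1/p]$. It is stable under all elements of $G(B)$ and of $\mathfrak g[1/p]$ that commute with $\varphi$. Moreover, $M$ is the direct sum of its isoclinic parts.*

**(c)** *If $k=\bar k$, the ordinary elements of $G(W)\varphi$ are all conjugate under $G(W)$.*

**(d)** *There is a dense open subscheme $O\subset G_k$ with $O(k)\neq\emptyset$ and the following property. For $k_1\supset k$ perfect and $g\in G(W(k_1))$, the operator $g\varphi$ is ordinary if and only if $g$ mod $p$ lies in $O$. For every Hodge cocharacter $\mu$, the set $O$ meets $U_{\mu,k}$. In particular, every Shimura $F$-crystal is a specialization of an ordinary one over the perfection of $k((X))$.*

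For a Shimura $F$-crystal with Hodge cocharacter $\mu$, let $M=M_1\oplus M_0$ be the weight decomposition. Let $e_1,\dots,e_c$ be a basis of $\mathfrak u=\mathfrak g\cap\operatorname{Hom}(M_1,M_0)$, and put
$$R=W[[t_1,\dots,t_c]],\qquad u=1+\sum t_je_j .$$
Give $R$ the Frobenius lift $t_j\mapsto t_j^p$. The *deformation space* is $\mathcal D=\operatorname{Spf}R$, equipped with the family $(M\otimes R,\,M_1\otimes R,\,u\varphi)$. This is Faltings' construction ([Fa, §7], [Ki1, 1.5]). We prove the universal property that we need in 4.2.

**1.3. Theorem (deformation spaces).** *Let $(M,\varphi,G)$ be an ordinary Shimura $F$-crystal, and form $\mathcal D$ with the cocharacter of 1.2(b). Write $\mathfrak n=\bigoplus_{i=1}^s\mathfrak n_i$, where $\mathfrak n_i$ has slope $-\lambda_i$ and $0<\lambda_1<\dots<\lambda_s$.*

**(a)** *There is a canonical tower $\mathcal D=\mathcal D_s\to\dots\to\mathcal D_0=\operatorname{Spf}W$ in which $\mathcal D_i\to\mathcal D_{i-1}$ is a torsor under a canonical $p$-divisible formal Lie group $\mathcal N_i$ over $W$. This group has height $\operatorname{rk}\mathfrak n_i$ and dimension $\lambda_i\operatorname{rk}\mathfrak n_i$. If $k=\bar k$, it is a product of groups with the Lubin–Tate type logarithms (4) below.*

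**(b)** *If $\mathfrak n$ is abelian, then $\mathcal D$ is canonically the formal Lie group $\prod\mathcal N_i$. Its origin is the canonical lift and its logarithm is the period map. It is a formal torus if and only if all $\lambda_i$ equal $1$.*

**1.4. Corollary (integral models).** *Let $p>2$, and let $(\mathbf G,X)$ be a Shimura pair with a hyperspecial subgroup $K_p\subset\mathbf G(\mathbb Q_p)$. Suppose that every simple factor of the adjoint pair has type $D_l^{\bf H}$ for some $l\ge4$. Then $\operatorname{Sh}_{K_p}(\mathbf G,X)$ has an integral canonical model at every prime of the reflex field above $p$.*

**1.5. On earlier work and on the proofs.** The proof in [Va1, 3.2–3.7] uses the classification of Shimura types and global deformations built from Artin–Schreier towers. A shorter variant for part of the theorem is announced there as 3.4.14; I have not seen it.

The shortest proof of 1.2(c) known to me is Wortmann's [Wo, 7.2], recalled in [SZ, §2]. It rests on Kottwitz's classification of isocrystals with $G$-structure and on the Hodge–Newton decomposition of affine Deligne–Lusztig sets. That approach also uses Mazur's inequality for $G$ to obtain minimality, and Ekedahl–Oort strata to obtain density.

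Moonen [Mo] described the deformation spaces in the PEL case. Hong [Ho] and Shankar–Zhou [SZ] treat Hodge type; the latter use cascades and Fontaine–Laffaille theory, with $p>2$. Madapusi–Youcis [MY] obtain a canonical tower from the stacks of apertures.

Our proofs of 1.2 and 1.3 use none of these tools. We take (iv) as the working definition, which makes ordinariness the equality case of Lemma 2.2. We then compute the period map and obtain the group laws from it.

Several ideas are borrowed.

- Vasiu credits the passage to the Lie algebra to Faltings.
- Lemma 2.2 is a case of Katz's Newton–Hodge decomposition [Ka, 1.6.1], phrased like Willis's minimizing subgroups [Wi].
- Centrality of $\mu$ followed by Lang's theorem appears in [Wo].
- Divided exterior powers of Frobenius give Hasse invariants in [GN], and the tangent space argument of 3.4 is familiar from [PWZ].
- The product in 4.1 is Dwork's trick, and classical Serre–Tate coordinates appear as periods in [De2].
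- Proposition 4.2 is a coordinate form of Faltings' versality argument. Its commutative case is an instance of the Honda–Hazewinkel functional equation lemma [Ha].
- The strategy for 1.4 is that of [Va1, 4.9] and [MY]. The latter proves more, namely all pre-abelian types for $p>2$.

**1.6. Scope.** The text of the monograph [Va2] was not available to me beyond its abstract. I have therefore taken the precise statement from its precursor: Theorem 1.2 contains all four parts of Theorem 1 of [Va1, 1.2.0], under weaker hypotheses. I could not compare 1.3 and 1.4 with the exact wording of [Va2].

Vasiu's supplementary results are not reproved. These include global deformations, Uni-ordinariness, and the criterion by Lie stable $p$-ranks, in place of which we give (v). Kisin's theorems are used only for Corollary 1.4, which is not claimed for $p=2$.

## §2. Preliminaries

**2.1. Standard facts.** We use the slope decomposition of isocrystals. The least slope of $\varphi$ is $\lim v(\varphi^n)/n$, where $v$ is the valuation of an operator with respect to any lattice. An $F$-crystal has slope $0$ among its slopes if and only if its Frobenius is not nilpotent mod $p$. See [Ka, §1].

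A *Borel pair* is a maximal torus together with a Borel subgroup containing it. Reductive groups over $W$ have Borel pairs if $k$ is finite or algebraically closed, and any two are then conjugate over $W$. Parabolic subgroups of $G_B$ extend to parabolic subgroup schemes of $G$. Two of these with opposite special fibres intersect in a common Levi subgroup [SGA3, XXVI, 3.3 and 4.3.2].

Now let $k=\bar k$.

**(a)** The fixed points of $\sigma_\mu$ define a $\mathbb Z_p$-structure on $M$ and on every reductive subgroup normalized by $\sigma_\mu$. Such a subgroup therefore has a $\sigma_\mu$-stable Borel pair. If it is a torus $T$, then by Lang's theorem every element of $T(W)$ has the form $t^{-1}\sigma_\mu t\sigma_\mu^{-1}$ with $t\in T(W)$.

**(b)** A positive multiple of the slope grading of $M[1/p]$ is a cocharacter $\nu$ of $G_B$ [Ko, §4]. We say that an operator *commutes with* $\nu$ if it preserves the weight spaces of $\nu$.

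**(c)** Cocharacters of $G$ that are conjugate under $G(B)$ are conjugate under $G(W)$. By the Cartan decomposition, every element of $G(B)$ is $g\lambda(p)$ for some $g\in G(W)$ and some cocharacter $\lambda$ of $G$. The conjugacy class of $\lambda$ is unique.

**(d)** If $\mu$ and $\mu'$ are Hodge cocharacters, then $\mu(p)\mu'(p)^{-1}=\sigma_\mu^{-1}\sigma_{\mu'}$ lies in $G(W)$. By (c), $\mu'=g\mu g^{-1}$ with $g\in G(W)$. The reduction of $F_\mu^i$ mod $p$ is the image of $M\cap\varphi^{-1}(p^iM)$, which does not depend on $\mu$. So $g$ reduces into $P_\mu$, and hence lies in the open cell $U_\mu P_\mu$. Thus every lift is $yF_\mu$ for a unique $y\in U_\mu(W)$.

For an isocrystal $(V,\varphi)$, write $V=V^-\oplus V^+$ for the parts of slopes $<0$ and $\ge0$. Let $d(V)$ be minus the sum of the negative slopes. It is the depth of the lowest point of the Newton polygon, and it is additive in exact sequences.

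**2.2. Lemma.** *Let $\Lambda\subset V$ be a lattice and put $\Lambda^\pm=\Lambda\cap V^\pm$. Then*
$$d(V)\le\operatorname{length}\big((\Lambda+\varphi\Lambda)/\Lambda\big).$$
*If equality holds, then $\Lambda=\Lambda^-\oplus\Lambda^+$ and $\varphi\Lambda^+\subset\Lambda^+$.*

*Proof.* Put $\Lambda_0=\Lambda^-\cap\varphi\Lambda^-$. The determinant of $\varphi$ on $V^-$ gives
$$d(V)=\operatorname{length}(\varphi\Lambda^-/\Lambda_0)-\operatorname{length}(\Lambda^-/\Lambda_0).$$
The module $\varphi\Lambda^-/\Lambda_0$ embeds in $(\Lambda+\varphi\Lambda)/\Lambda$. This proves the inequality, and equality forces
$$\varphi^{-1}\Lambda^-\subset\Lambda^-,\qquad\varphi\Lambda\subset\Lambda+\varphi\Lambda^-.$$
Let $\Lambda'$ be the projection of $\Lambda$ to $V^-$. Then $\Lambda'\subset\varphi^{-1}\Lambda'+\Lambda^-$, and so $\Lambda'\subset\varphi^{-n}\Lambda'+\Lambda^-$ for all $n$. Since $\varphi^{-1}$ is topologically nilpotent on $V^-$, we get $\Lambda'=\Lambda^-$. Hence $\Lambda=\Lambda^-\oplus\Lambda^+$. Projecting the second displayed inclusion to $V^+$ gives $\varphi\Lambda^+\subset\Lambda^+$. ∎

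## §3. Proof of Theorem 1.2

Until 3.5, "ordinary" means that (iv) holds.

**3.1. Proposition.** *Let $k=\bar k$ and let $\varphi$ be ordinary. Then $\nu$ extends to a cocharacter of $G$, and exactly one Hodge cocharacter $\mu$ commutes with $\nu$. It is central in the centralizer $L$ of $\nu$, has weights $\ge0$ on $\mathfrak q$, and satisfies* (vi). *The filtration $F_\mu$ is the only lift stable under $\mathfrak q$.*

*Proof.* By (1) and Lemma 2.2,
$$\mathfrak g=\mathfrak n\oplus\mathfrak q,\qquad\varphi\mathfrak q\subset\mathfrak q .$$

*Extension of $\nu$.* Extend the parabolic subgroups of $G_B$ defined by $\nu$ and $\nu^{-1}$ to $Q$ and $Q^-$ over $W$. Let $N$ be the unipotent radical of $Q^-$. Then $\operatorname{Lie}Q=\mathfrak q$ and $\operatorname{Lie}N=\mathfrak n$.

Choose a maximal torus of $G_k$ contained in both $Q_k$ and $Q^-_k$. A root $\alpha$ occurs in $Q_k$ exactly when it does not occur in $N_k$, that is, exactly when $-\alpha$ occurs in $Q^-_k$. So the special fibres are opposite, and $L=Q\cap Q^-$ is a Levi subgroup. The cocharacter $\nu$ is central in $L_B$, so it extends to a cocharacter of the central torus of $L$.

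*Existence of $\mu$.* Take any Hodge cocharacter $\mu_0$. The operator $\varphi\in G(B)\sigma_{\mu_0}$ commutes with $\nu$, so $\sigma_{\mu_0}$ carries $\nu$ to a $G(B)$-conjugate. By 2.1(c), some $\tau\in G(W)\sigma_{\mu_0}$ commutes with $\nu$. Then $\tau^{-1}\varphi\in L(B)$. The Cartan decomposition of $L$ gives $\varphi=\tau l\mu(p)$ with $l\in L(W)$ and $\mu$ a cocharacter of $L$. This $\mu$ is a Hodge cocharacter.

*Properties of $\mu$.* Let $\mu$ be any Hodge cocharacter commuting with $\nu$. Then $\sigma_\mu$ commutes with $\nu$, so it normalizes $Q$ and $L$. Hence
$$\operatorname{Ad}\mu(p)\,\mathfrak q=\sigma_\mu^{-1}\varphi\mathfrak q\subset\mathfrak q,$$
and $\mu$ has weights $\ge0$ on $\mathfrak q$. The roots of $L$ come in opposite pairs, so $\mu$ is central in $L$. Two such cocharacters $\mu,\mu'$ therefore commute. They are equal because $\mu(p)\mu'(p)^{-1}\in G(W)$. To obtain (vi), take a $\sigma_\mu$-stable Borel pair of $L$ and multiply its Borel subgroup by the unipotent radical of $Q$.

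*Uniqueness of the lift.* The weights show that $F_\mu$ is stable under $\mathfrak q$ and that $U_\mu\subset N$. Let $yF_\mu$, with $y\in U_\mu(W)$, be a lift stable under $\mathfrak q$. It is stable under the derivative of $\nu$, and hence under $\nu$. By the uniqueness in 2.1(d), $y$ commutes with $\nu$. So $y\in L\cap N=1$. ∎

**3.2. Part (b) and the equivalence of (iii)–(vi).** Assume (iv). By uniqueness, the cocharacter $\mu$ of 3.1 over $W(\bar k)$ is invariant under $\operatorname{Gal}(\bar k/k)$. So it is defined over $W$, as is $\nu$. This gives (iii) and (vi). It also gives (b): the weight spaces of $\nu$ decompose $M$, and an element of $G(B)$ or $\mathfrak g[1/p]$ commuting with $\varphi$ commutes with $\nu$, hence with $\mu$.

For the remaining implications we may take $k=\bar k$.

(vi)⇒(iv). The lattice $\operatorname{Lie}Q_0$ is stable under $\varphi$, so its slopes are $\ge0$. The sum of the negative root spaces is stable under $\varphi^{-1}$, so its slopes are $\le0$. They add up to the sum of the weights of $\mu$ on it, which is $-c$.

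(iii)⇒(iv). Suppose that $F_\mu$ is stable under $\mathfrak q$. The parabolic subgroup of $G_B$ with Lie algebra $\mathfrak q[1/p]$ lies in $P_{\mu,B}$, so it contains the radical of $P_{\mu,B}$. Thus $\mathfrak q$ is stable under $\mu$, contains all positive weight spaces, and has no negative weight. It follows that $\sigma_\mu\mathfrak q=\mathfrak q$ and that the slopes of $\mathfrak q$ add up to $c$. The slopes of $\mathfrak g$ add up to $0$, which gives (iv).

(iv)⇔(v). The least slope of the $F$-crystal $(\bigwedge\mathfrak g,\,p^c\bigwedge\varphi)$ is $c-d(\mathfrak g[1/p])$.

**3.3. Part (c).** Let $\varphi$ and $\varphi'=g\varphi$ be ordinary, with cocharacters $\mu$ and $\mu'$ as in (vi). Both are Hodge cocharacters of $\varphi$, so they are conjugate. After conjugating $\varphi'$ by $G(W)$, we may assume that the two Borel pairs agree. Then $\mu'=\mu$, as both are dominant.

Therefore $\varphi'\varphi^{-1}=(\varphi'\mu(p)^{-1})\sigma_\mu^{-1}$ lies in $G(W)$ and normalizes the pair. So it lies in $T(W)$. Write it as $t^{-1}\sigma_\mu t\sigma_\mu^{-1}$ by 2.1(a). Since $t$ commutes with $\mu$, we get $\varphi'=t^{-1}\varphi t$.

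**3.4. Part (d).** Let $\psi$ be the Hasse–Witt map of $\varphi$. That of $g\varphi$ is $\bigwedge\operatorname{Ad}(\bar g)\circ\psi$, where $\bar g$ is the reduction of $g$. It is nilpotent if and only if its iterate of order $\operatorname{rk}\bigwedge\mathfrak g$ vanishes. The matrix entries of this iterate are regular functions of $\bar g\in G_k$. Let $O$ be the complement of their common zeros.

Suppose that $k$ is finite or algebraically closed. A Borel pair of the centralizer of $\mu$ extends to a Borel pair of $G$ for which $\mu$ is dominant. For some $g\in G(W)$, the operator $g\sigma_\mu$ normalizes this pair. Then $g\varphi$ satisfies (vi), so $O(k)\ne\emptyset$. For general $k$ it follows that $O$ is non-empty, hence dense. If $k$ is infinite, then $G(k)$ is Zariski dense [Bo, 18.3], so again $O(k)\neq\emptyset$.

To show that $O$ meets $U_{\mu,k}$, take $k=\bar k$. For $q\in P_\mu(W)$, the element $\varphi q\varphi^{-1}$ lies in $G(W)$. Its reduction is $\theta(\bar q)$, where $\theta$ is the projection of $P_{\mu,k}$ onto the centralizer of $\mu$, followed by the Frobenius morphism defined by $\sigma_\mu$. Conjugation by $q$ preserves (iv), so $O$ is stable under $\bar g\mapsto\bar q\bar g\theta(\bar q)^{-1}$. Since $d\theta=0$, the map
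$$P_{\mu,k}\times U_{\mu,k}\to G_k,\qquad(q,y)\mapsto qy\theta(q)^{-1}$$
is étale at $(1,1)$. Its image therefore meets $O$, and hence so does $U_{\mu,k}$.

For a Shimura $F$-crystal, $U_\mu=1+\mathfrak u$ is an affine space. A non-empty open subset of $U_{\mu,k}$ contains the generic point of some curve $t_j=X^{a_j}$ with all $a_j>0$. The required specialization is given by $(1+\sum[X]^{a_j}e_j)\varphi$, where $[X]$ is the Teichmüller lift.

**3.5. Newton polygons.** By (d), there is an ordinary $\varphi_0\in G(W)\varphi$; fix any such. Let $V$ be $M[1/p]$, $\mathfrak g[1/p]$, or $(\operatorname{End}(M)/\mathfrak g)[1/p]$. We claim that the Newton polygon of $(V,\varphi_0)$ lies on or below that of $(V,g\varphi_0)$ for all $g\in G(W)$.

We may take $k=\bar k$. After replacing $V$ by its exterior powers, it suffices to compare least slopes. Write $\varphi_0=\sigma_\mu\mu(p)$ as in (vi). Then
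$$(g\varphi_0)^n\sigma_\mu^{-n}=g_1\mu_1(p)\cdots g_n\mu_n(p),$$
where $g_i=\sigma_\mu^{i-1}g\sigma_\mu^{1-i}\in G(W)$ and $\mu_i$ is the transform of $\mu$ by $\sigma_\mu^i$. All the $\mu_i$ are dominant.

Decompose $V$ into irreducible representations $V_j$ of $G_B$, with lowest weights $\chi_j$. Let $\Lambda$ be the natural lattice of $V$, and put $\Lambda_j=\Lambda\cap V_j$. The displayed product maps $\Lambda_j$ into $p^{a}\Lambda_j$, where $a=\sum_i\langle\chi_j,\mu_i\rangle$. For $g=1$ it multiplies the lowest weight vector by exactly $p^a$. So its valuation with respect to $\bigoplus\Lambda_j$ is least for $g=1$.

The factor $\sigma_\mu^{-n}$ preserves $\Lambda$, so it changes this valuation by an amount bounded independently of $n$. Dividing by $n$ and passing to the limit proves the claim. In particular, (iv) implies (i) and (ii).

If $\varphi$ satisfies (ii), it has the same slopes on $\mathfrak g$ as $\varphi_0$, so (iv) holds. If it satisfies (i), it has the same slopes as $\varphi_0$ on $M$, and hence on $\operatorname{End}(M)$. Now
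$$d(\operatorname{End}(M)[1/p])=d(\mathfrak g[1/p])+d((\operatorname{End}(M)/\mathfrak g)[1/p]).$$
By the claim, each term on the right is at most its value for $\varphi_0$. So both attain that value, and (iv) holds. This proves Theorem 1.2. ∎

## §4. Proof of Theorem 1.3

**4.1. Periods.** Let $\mu$ have weights in $\{0,1\}$. In 4.1–4.3 we allow, in place of $G_B$, any connected algebraic subgroup $H\subset GL(M[1/p])$ normalized by $\mu$ and $\varphi$. We put $\mathfrak u=\operatorname{Lie}H\cap\operatorname{Hom}(M_1,M_0)$ and $c=\operatorname{rk}\mathfrak u$, and define $R$ and $u$ as before. From $\varphi=\sigma_\mu\mu(p)$ we get, for $e\in\operatorname{End}(M)$,
$$p\varphi(e)\in\operatorname{End}(M),\qquad\text{and}\qquad\varphi(e)\in\operatorname{End}(M)\ \text{ if }eM_1\subset M_1.\tag{2}$$

Let $A=W[[x_1,\dots,x_m]]\subset\hat A=B[[x_1,\dots,x_m]]$, and let $I$ be the maximal ideal of $\hat A$. Let $\Phi$ be the extension of $\sigma$ with $\Phi(x_j)=x_j^p$. We also write $\varphi$ for the ring endomorphism $\varphi\otimes\Phi$ of $\operatorname{End}(M)\otimes\hat A$. A series is *integral* if its coefficients lie in $\operatorname{End}(M)$, or in $W$ for scalar series.

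A *deformation* over $A$ is an integral $h\in H(\hat A)$ with $h(0)=1$. It stands for the triple $(M\otimes A,\,M_1\otimes A,\,h\varphi)$. An *isomorphism* from $h'$ to $h$ is an integral $\delta\in H(\hat A)$ that preserves $M_1\otimes A$ and satisfies
$$\delta=h\,\varphi(\delta)\,h'^{-1},\qquad\delta(0)=1.\tag{3}$$

The product
$$\gamma_h=h\,\varphi(h)\,\varphi^2(h)\cdots\in H(\hat A)$$
converges $I$-adically. It is the unique solution of $\gamma=h\varphi(\gamma)$ with $\gamma(0)=1$. Likewise, $\gamma_h\gamma_{h'}^{-1}$ is the unique solution of (3) over $\hat A$.

The element $\gamma_h$ lies in the open cell of $H$ defined by $\mu$ [CGP, 2.1.8]. So there is a unique factorization
$$\gamma_h=q_h(1+\pi_h),$$
with $q_h\in H(\hat A)$ preserving $M_1\otimes\hat A$ and $\pi_h\in\mathfrak u\otimes I$. We call $\pi_h$ the *period* of $h$. It is the coordinate of the Hodge filtration $\gamma_h^{-1}(M_1\otimes\hat A)$ in the horizontal frame. If $e^{ij}$ denotes the block $M_j\to M_i$ of an endomorphism $e$, then $\pi_h=(\gamma_h^{00})^{-1}\gamma_h^{01}$.

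For $A=R$ and $h=u$, write $\gamma(t)$ and $\pi(t)$. The *period map* $\pi$ has linear term $\sum t_je_j$, so it is invertible under composition over $B$.

**4.2. Proposition.** *Two deformations over $A$ are isomorphic if and only if they have the same period. The periods that occur are exactly the $\pi(f)$ with $f\in(A\cap I)^c$.*

*Proof. Step 1. If $\pi_h\equiv\pi_{h'}$ mod $I^n$, then $\delta=\gamma_h\gamma_{h'}^{-1}$ and $\pi_h-\pi_{h'}$ are integral in degrees $\le n$.* We have
$$\delta=q_h(1+\pi_h-\pi_{h'})q_{h'}^{-1}\equiv q_hq_{h'}^{-1}+(\pi_h-\pi_{h'})\pmod{I^{n+1}}.$$
So the coefficients of $\delta$ of degree $<n$ preserve $M_1$, and $\delta^{01}\equiv\pi_h-\pi_{h'}$ mod $I^{n+1}$. For $1\le j\le n$, the part of degree $j$ of the right side of (3) involves only coefficients of $\delta$ of degree $\le j/p<j$. By (2) and induction on $j$, it is integral.

Since $\delta$ preserves $M_1\otimes\hat A$ exactly when $\pi_h=\pi_{h'}$, this also proves the first assertion.

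*Step 2. Every $\pi(f)$ is a period.* For a multi-index $J$, put $\omega_J=(\partial^J\gamma)\gamma^{-1}$. Differentiating $\gamma=u\varphi(\gamma)$ gives
$$\omega_j=e_ju^{-1}+t_j^{p-1}\,u\,p\varphi(\omega_j)\,u^{-1}.$$
By (2) and induction on the degree, $\omega_j$ is integral. The rule $\omega_{J+j}=\partial_j\omega_J+\omega_J\omega_j$ shows that every $\omega_J$ is integral.

Let a superscript $\varphi$ mean that $\varphi$ is applied to coefficients only. Put $h=\gamma(f)\varphi(\gamma(f))^{-1}\in H(\hat A)$. Taylor's formula, which converges $I$-adically, gives
$$h=u(f)\,\gamma^\varphi(f^p)\,\gamma^\varphi(\Phi f)^{-1}=u(f)\Big(1+\sum_{J\ne0}\omega_J^\varphi(\Phi f)\frac{(f^p-\Phi f)^J}{J!}\Big).$$
Here $f^p\equiv\Phi f$ mod $p$, and $p^{|J|}/J!\in p\mathbb Z_p$ for $J\neq0$, also when $p=2$. By (2), $h$ is integral. Thus $h$ is a deformation with $\gamma_h=\gamma(f)$, and $\pi_h=\pi(f)$.

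*Step 3. Every period has this form.* Given $h$, write $\pi_h=\pi(f)$ with $f\in I^c$. Suppose that the truncation $f'$ of $f$ to degrees $<n$ is integral. By Step 2, $\pi(f')=\pi_{h'}$ for some deformation $h'$. Then
$$\pi_h-\pi_{h'}\equiv\sum(f_j-f_j')e_j\pmod{I^{n+1}}.$$
By Step 1, $f$ is integral in degree $n$. ∎

Apply the proposition in both directions to two bases of $\mathfrak u$. It gives a unique isomorphism between the two copies of $\mathcal D$ that respects the period maps. So any structure on $\mathcal D$ described in terms of $\pi$ is canonical.

**4.3. Corollary.** *If $H$ is commutative and unipotent, then*
$$\pi(t)=\sum_{n\ge0}\sum_j t_j^{p^n}\varphi^n(e_j)^{01},$$
*and $\pi$ is the logarithm of a formal Lie group structure on $\mathcal D$ over $W$. The group law corresponds to the product of deformations.*

*Proof.* Commutativity gives $\log\gamma_h=\log q_h+\pi_h$. Hence
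$$\pi_h=(\log\gamma_h)^{01}=\sum_n\varphi^n(\log h)^{01}.$$
This is additive in $h$, and $\log u=\sum t_je_j$. So $\pi(x)+\pi(y)$ is the period of $u(x)u(y)$. By 4.2, the group law $\pi^{-1}(\pi(x)+\pi(y))$ is integral. ∎

**4.4. The groups $\mathcal N_i$.** We return to the setting of 1.3. By 3.1, the weights of $\mu$ on $\mathfrak n$ lie in $\{-1,0\}$, and $\mathfrak u=\bigoplus\mathfrak u_i$ with $\mathfrak u_i=\mathfrak u\cap\mathfrak n_i$. Comparing the sums of slopes and weights on $\mathfrak n_i$ gives $\operatorname{rk}\mathfrak u_i=\lambda_i\operatorname{rk}\mathfrak n_i$.

Choose the basis of $\mathfrak u$ to be a union of bases of the $\mathfrak u_i$. Write $t=(t^{(1)},\dots,t^{(s)})$ and $u=1+X_1+\dots+X_s$ accordingly, and put
$$\ell_i(t^{(i)})=\sum_{n\ge0}\varphi^n(X_i)^{01}.$$
Consider the module $\mathfrak n_i\oplus W$ with Frobenius $p\varphi\oplus p\sigma$ and cocharacter $z\mapsto z\operatorname{Ad}\mu(z)\oplus z$. The commutative group $H=1+\operatorname{Hom}(B,\mathfrak n_i[1/p])$ has period map $\ell_i$. By 4.3, $\ell_i$ is the logarithm of a canonical formal Lie group $\mathcal N_i$ over $W$.

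To compute its height, take $k=\bar k$ and $T\subset L$ as in 3.1. Choose generators of the root lines in $\mathfrak n_i$ that are permuted by $\sigma_\mu$. Then $\mathcal N_i$ is a product indexed by the $\sigma_\mu$-orbits of roots.

Consider an orbit of length $n$. Let $e_j$, for $j\in\mathbb Z/m$, be its generators of weight $-1$ in cyclic order. We have $m\ge1$ because the slope is negative. If $r_j\geq1$ steps lead from $e_j$ to $e_{j+1}$, then $\varphi^{r_j}e_j=p^{-1}e_{j+1}$ and $\sum r_j=n$. Define $S$ by $S(t)_{j+1}=t_j^{p^{r_j}}$. The logarithm of this factor is
$$\ell(t)=\sum_{a\ge0}p^{-a}S^{\circ a}(t).\tag{4}$$
Hence $\ell([p](t))=p\ell(t)=pt+\ell(S(t))$.

We claim that integral series $f,f'$ without constant term are congruent mod $p$ whenever $\ell(f)-\ell(f')$ has coefficients in $pW$. The partial derivatives of $\ell$ are integral. By Taylor's formula, changing $f'$ by a multiple of $p$ changes $\ell(f')$ by a multiple of $p$. By induction we may thus assume that $f$ and $f'$ agree below a given degree. In that degree $f-f'$ equals $\ell(f)-\ell(f')$, which proves the claim.

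Therefore $[p]\equiv S$ mod $p$. Since $S$ is finite flat of degree $p^n$, the factor is $p$-divisible of height $n$. So $\mathcal N_i$ has height $\operatorname{rk}\mathfrak n_i$.

**4.5. The tower.** Grade $\operatorname{End}(M)$ by minus the slope. Both $\varphi$ and the block decomposition respect this grading, and $X_i$ has degree $\lambda_i>0$. Expand $\pi=(\gamma^{00})^{-1}\gamma^{01}$ using
$$\gamma=\prod_{n\geq0}\big(1+\varphi^nX_1+\dots+\varphi^nX_s\big).$$
A term of degree $\lambda_i$ is either a single block $\varphi^n(X_i)^{01}$ or a product of blocks of smaller degree. So the $\mathfrak u_i$-component of $\pi$ is
$$\pi^{(i)}=\ell_i(t^{(i)})+\big(\text{a series in }t^{(1)},\dots,t^{(i-1)}\big).\tag{5}$$

Put $\mathcal D_i=\operatorname{Spf}W[[t^{(1)},\dots,t^{(i)}]]$, and let $\mathcal N_i$ act on the variables $t^{(i)}$ by its group law. This makes $\mathcal D_i$ a torsor over $\mathcal D_{i-1}$.

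By (5), the ring of $\mathcal D_i$ is $R\cap B[[\pi^{(1)},\dots,\pi^{(i)}]]$. The action of a point $z$ adds $\ell_i(z)$ to $\pi^{(i)}$ and fixes the earlier components. So the tower and the actions are canonical. This proves (a).

If $\mathfrak n$ is abelian, then 4.3 with $H=N_B$ gives $\pi=\sum\ell_i$. Hence $\mathcal D=\prod\mathcal N_i$. This is a formal torus exactly when its height equals its dimension, that is, when all $\lambda_i=1$. This proves (b). ∎

**4.6. Example.** For an ordinary elliptic curve over $\bar k$, formula (4) reads $\ell(t)=\sum t^{p^a}/p^a$. The multiplicative coordinate on $\mathcal D$ is thus the Artin–Hasse exponential of $t$.

## §5. Application to integral models

Let $p>2$ and $k=\bar{\mathbb F}_p$. Fix an isomorphism $\bar B\cong\mathbb C$ that induces the chosen prime $v$ of the reflex field $E$. All levels have the form $K=K_pK^p$, with $K_p$ hyperspecial and $K^p$ small. Then $E$ is unramified at $p$, so $E\subset B$.

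**5.1. Kisin's models.** An *integral canonical model* is a system of smooth separated $O_{E,(v)}$-models $\mathcal S_K$ of the $\operatorname{Sh}_K$, with finite étale transition maps and the prime-to-$p$ Hecke action. It must have the extension property: for $Z$ regular and formally smooth over $O_{E,(v)}$, every map $Z[1/p]\to\varprojlim\mathcal S_K$ extends to $Z$. We use two results.

**(a)** ([Ki1, 1.5 and 2.3], [Ki2, 1.1 and 1.3].) In Hodge type the model exists and carries an abelian scheme. The Dieudonné module at a point $y\in\mathcal S_K(k)$ has $\varphi$-invariant tensors, defined over some $W(\mathbb F_{p^r})$. Their fixer $G$ makes it a Shimura $F$-crystal. The completion at $y$, with its $F$-crystal, is $\mathcal D$ for some Hodge cocharacter. Every lift is the Hodge filtration at a $W$-point through $y$. At that point the tensors are the de Rham components of the Hodge cycles defining $\mathbf G$.

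**(b)** ([Ki1, 2.2.5 and 3.4].) For an adjoint pair of abelian type the model exists. Over $W$, it is covered by the prime-to-$p$ Hecke translates of the image of the model of a Hodge type pair with the same adjoint.

**5.2. Proposition.** *In Hodge type, the ordinary points are open and dense in the special fibre. Each lifts to a special $W$-point whose reflex field lies in $B$.*

*Proof.* By 1.2(d), the generic point of $\operatorname{Spec}R/pR$ is ordinary. So $y$ is ordinary if and only if its Newton polygon equals the generic one on its component. This condition is open and dense by Grothendieck's specialization theorem [Ka, 2.3.1].

Let $\mathcal A/W$ be the abelian scheme at the canonical lift of an ordinary $y$. The $p^r$-Frobenius endomorphism lies in $G(B)$ and commutes with $\varphi$. By 1.2(b) and Grothendieck–Messing theory, it lifts to $\mathcal A$.

The Mumford–Tate group of $\mathcal A_{\mathbb C}$ commutes with this endomorphism, and over $\mathbb C$ it lies in $G_{\mathbb C}$. The valuations of the Frobenius eigenvalues define the slope grading, so this group lies in $L_{\mathbb C}$. It therefore preserves the Hodge filtration, and its real points preserve the Hodge decomposition. The Hodge structure thus factors through its centre, so it is a torus. Hence the point is special.

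All endomorphisms of $\mathcal A_{\bar B}$ are defined over $B$, because they inject into those of the special fibre. The cocharacter of the special point is determined by the characters through which the centre of $\operatorname{End}^0(\mathcal A)$ acts on $\operatorname{Lie}\mathcal A_{\bar B}$. This set of characters is stable under $\operatorname{Gal}(\bar B/B)$, so the reflex field lies in $B$. ∎

**5.3. Proof of Corollary 1.4.** The adjoint pair $(\mathbf G',X')$ is of abelian type [De1, 2.3.10]. Let $\mathcal S'$ be its model, extended to $O_{E,(v)}$, for the hyperspecial group $K'_p$ attached to $K_p$. Choose $K'$ containing the image of $K$. Let $\mathcal S_K$ be the normalization of $\mathcal S'_{K'}$ in $\operatorname{Sh}_K$, which is finite étale over the generic fibre.

Normalization preserves the Hecke action. It also preserves the extension property, because the test schemes are normal. It remains to show that the finite map $\mathcal S_K\to\mathcal S'_{K'}$ is étale.

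*Step 1. After a change of level, the geometric monodromy is a $2$-group.* The centre of the simply connected cover of $\mathbf G'$ has order $m$, a power of $2$. Lifting to this cover and taking $m$-th powers defines a morphism of varieties $\varepsilon:\mathbf G'\to\mathbf G$. It commutes with conjugation, sends $1$ to $1$, and extends to the reductive models over $\mathbb Z_p$. So there is a normal open subgroup $K''\subset K'$ with $K''_p=K'_p$ and $\varepsilon(K'')\subset K$.

We may check étaleness after pulling back to each connected component $\mathcal Z$ of $\mathcal S'_{K''}\otimes W$, since this base change commutes with normalization. Let $Y\to\mathcal Z_B$ be the resulting cover.

Take a point of $Y(\mathbb C)$, with image $[x,g]\in\operatorname{Sh}_K(\mathbb C)$. The fundamental group of $\mathcal Z(\mathbb C)$ is $\mathbf G'(\mathbb Q)^+\cap gK''g^{-1}$. For $a$ in this group, $a^m$ is the image of $\varepsilon(a)\in\mathbf G(\mathbb Q)\cap gKg^{-1}$. So $a^m$ fixes the point. The geometric monodromy group thus has exponent dividing $m$.

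*Step 2. The cover splits over many sections.* By 5.1(b) and 5.2, a dense set of points of $\mathcal Z_k$ lift to special points $z\in\mathcal Z(W)$ with reflex field in $B$. We show that every $[x,g]\in\operatorname{Sh}_K(\mathbb C)$ lying over the image of such a $z$ is rational over $B$.

The point $x$ is special. Its cocharacter is determined by its images in $\mathbf G'$ and $\mathbf G^{\rm ab}$, so its reflex field lies in $B$. An element of $\operatorname{Gal}(\bar B/B)$ acts on $\bar{\mathbb Q}$ through inertia at $v$. By the reciprocity law [De1, 2.2], it sends $[x,g]$ to $[x,bg]$, where $b$ lies in a compact subgroup of $\mathbf G(\mathbb Q_p)$.

The tower $\mathcal S'$ is pro-étale and $W$ is strictly henselian. So the image of $(x,g)$ in
$$\mathbf G'(\mathbb Q)\backslash\big(X'\times\mathbf G'(\mathbb A_f)/K'_p\big)$$
is rational over $B$, and therefore equals the image of $(x,bg)$. The element of $\mathbf G'(\mathbb Q)$ that realizes this equality is trivial, as one sees away from $p$. Hence $g_p^{-1}bg_p$ maps into $K'_p$.

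This element normalizes $K_p$ and lies in a compact subgroup. Since $K_p$ is maximal compact, it lies in $K_p$. Thus $[x,bg]=[x,g]$.

*Step 3. Conclusion.* We may assume that $\mathcal Z_k\ne\emptyset$, so a section $z$ as in Step 2 exists. The group $\pi_1(\mathcal Z_B)$ is generated by the geometric fundamental group and by $z_*\operatorname{Gal}(\bar B/B)$. The latter acts trivially on the fibre. So the full monodromy group of $Y$ is a $2$-group, and $Y$ is tamely ramified along $\mathcal Z_k$.

Let $\mathcal O$ be the strict henselization of $\mathcal Z$ at the reduction of $z$. By Abhyankar's lemma [SGA1, XIII, 5.3], the normalization of $\mathcal O$ in $Y$ is a product of rings $\mathcal O[p^{1/n}]$. Since $Y$ splits over $z$, every $n$ equals $1$.

The branch locus therefore misses a dense subset of $\mathcal Z_k$. By Zariski–Nagata purity [SGA1, X, 3.1], it is a union of components of $\mathcal Z_k$. So it is empty. ∎

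## References

[Bo] A. Borel, *Linear algebraic groups*, 2nd ed., Springer, 1991.

[CGP] B. Conrad, O. Gabber, and G. Prasad, *Pseudo-reductive groups*, 2nd ed., Cambridge Univ. Press, 2015.

[De1] P. Deligne, *Variétés de Shimura: interprétation modulaire, et techniques de construction de modèles canoniques*, Proc. Sympos. Pure Math. 33, part 2, 1979.

[De2] P. Deligne (with L. Illusie), *Cristaux ordinaires et coordonnées canoniques*, Lecture Notes in Math. 868, 1981.

[Fa] G. Faltings, *Integral crystalline cohomology over very ramified valuation rings*, J. Amer. Math. Soc. 12 (1999).

[GN] W. Goldring and M.-H. Nicole, *The $\mu$-ordinary Hasse invariant of unitary Shimura varieties*, arXiv:1305.6956.

[Ha] M. Hazewinkel, *Formal groups and applications*, Academic Press, 1978.

[Ho] S. Hong, *On the Hodge–Newton filtration for $p$-divisible groups of Hodge type*, arXiv:1606.06398.

[Ka] N. Katz, *Slope filtration of $F$-crystals*, Astérisque 63 (1979).

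[Ki1] M. Kisin, *Integral models for Shimura varieties of abelian type*, J. Amer. Math. Soc. 23 (2010).

[Ki2] M. Kisin, *Mod $p$ points on Shimura varieties of abelian type*, J. Amer. Math. Soc. 30 (2017).

[Ko] R. Kottwitz, *Isocrystals with additional structure*, Compositio Math. 56 (1985).

[Mo] B. Moonen, *Serre–Tate theory for moduli spaces of PEL type*, Ann. Sci. École Norm. Sup. 37 (2004).

[MY] K. Madapusi and A. Youcis, *On canonicity for integral models of Shimura varieties with hyperspecial level*, arXiv:2604.06442.

[PWZ] R. Pink, T. Wedhorn, and P. Ziegler, *Algebraic zip data*, Doc. Math. 16 (2011).

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224.

[SGA3] M. Demazure and A. Grothendieck, *Schémas en groupes III*, Lecture Notes in Math. 153.

[SZ] A. N. Shankar and R. Zhou, *Serre–Tate theory for Shimura varieties of Hodge type*, arXiv:1612.06456.

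[Va1] A. Vasiu, *Points of integral canonical models of Shimura varieties of preabelian type, $p$-divisible groups, and applications*, arXiv:math/0104152.

[Va2] A. Vasiu, *Generalized Serre–Tate ordinary theory*, International Press, 2013; arXiv:math/0208216.

[Wi] G. Willis, *Further properties of the scale function on a totally disconnected group*, J. Algebra 237 (2001).

[Wo] D. Wortmann, *The $\mu$-ordinary locus for Shimura varieties of Hodge type*, arXiv:1310.6444.
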